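\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem*{rmk}{Remark}
\newcommand{\ssection}[1]{\section[#1]{\centering\normalfont\large\scshape #1}}
\def\G{\mathfrak{G}}
\def\Sch{\mathfrak{S}}
\def\D{\mathcal{D}}
\def\Ord{\mathcal{O}}
\def\lx{\mathsf{x}}
\def\ly{\mathsf{y}}

\title{Bijective Proofs of the Monk and Pieri Rules for Double Grothendieck Polynomials with Bumpless Pipe Dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Monk's rule and the column and row Pieri rules for double Grothendieck polynomials by explicit bijections on bumpless pipe dreams. The bijections apply to every permutation, preserve the weights in both alphabets, and run in polynomial time. In lowest degree, the Monk bijection yields Huang's bijection for double Schubert polynomials. We also describe the permutations in the Pieri rules by a separate interval condition on each entry.
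\end{abstract}

\ssection{Introduction}

Bumpless pipe dreams compute double Schubert polynomials, by work of Lam, Lee, and Shimozono \cite{LLS}. Weigandt \cite{Wei} showed that the non-reduced ones compute double Grothendieck polynomials. Huang \cite{Hua} proved Monk's rule for double Schubert polynomials by an insertion algorithm on reduced bumpless pipe dreams, and this algorithm was later used in \cite{GH,HP}.

Monk's rule extends to $K$-theory \cite{Len}, to equivariant $K$-theory \cite{LP}, and to the Pieri rule, which multiplies by a class of one-column or one-row shape. Pieri rules are due to Sottile \cite{Sot} in cohomology and to Lenart and Sottile \cite{LS} in $K$-theory. Naito, Nguyen, and Sagaki \cite{NNS} recently treated columns in equivariant quantum $K$-theory; see also Samuel \cite{Sam}. These proofs are algebraic or geometric. Kogan and Kumar \cite{KK} gave a bijective proof of the Pieri rule for single Schubert polynomials, extending the insertion of \cite{BB}. In $K$-theory, the bijective proofs we know of cover special cases: Grassmannian permutations \cite{Buc}, transition \cite{Wei}, cotransition \cite{Knu}, and a Pieri rule with restricted descents \cite{Den}.

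In this paper we treat arbitrary permutations in equivariant $K$-theory. Theorem \ref{thm:monkbij} is a bijection for Monk's rule, whose main step erases one pipe and redraws it. Theorem \ref{thm:pieribij} gives bijections for both Pieri rules, written as generating series with nonnegative coefficients. Theorem \ref{thm:single} gives bijections for the individual products of \cite{LS}. The new contributions are the bijections and, to our knowledge, the description of the terms in Definition \ref{def:PQ}. We do not assume any multiplication rule.

\begin{defn}
A \textbf{diagram} is a tiling of the $N\times N$ grid by blank tiles, ``$-$''-tiles, ``$|$''-tiles, crosses, r-tiles (joining south to east), j-tiles (joining west to north), and bumps (one r-turn and one j-turn), which forms $N$ pipes running from the south edge to the east edge. We use matrix coordinates. \textbf{Pipe $i$} is the pipe that exits in row $i$. The diagram has permutation $\pi$ if pipe $i$ starts in column $\pi(i)$ for all $i$. It then has at least $\ell(\pi)$ crosses, with equality exactly when it is \textbf{reduced}, that is, when no two pipes cross twice.

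A \textbf{bumpless pipe dream} is a diagram without bumps, not necessarily reduced. Trace its pipes from the east edge, and turn a cross into a bump whenever its two pipes have already crossed. The permutation of the resulting reduced diagram is the \textbf{Demazure product} of the bumpless pipe dream. (Tracing from the south edge gives the same permutation.)
\end{defn}

\begin{defn}
A \textbf{decoration} of a diagram puts a nonempty subset of the labels $\{\lx,\ly\}$ on each blank tile, and an arbitrary subset on each j-tile. Its \textbf{weight} is the product of $x_i$ for each $\lx$ in row $i$ and $y_j$ for each $\ly$ in column $j$. Let $\D(\pi)$ be the set of decorated bumpless pipe dreams with Demazure product $\pi$. For a set $S$ of permutations, let $\D(S)=\coprod_{v\in S}\D(v)$.
\end{defn}

Enlarging the grid only adds forced tiles, so $\D(\pi)$ is defined for $\pi\in S_\infty$. By \cite[Theorem 1.1]{Wei}, the sum of the weights in $\D(\pi)$ is the double Grothendieck polynomial $\G_\pi(\mathbf x,\mathbf y)$ at $\beta=1$. The version with parameter $\beta$ is $\beta^{-\ell(\pi)}\G_\pi(\beta\mathbf x,\beta\mathbf y)$. The lowest degree part of $\G_\pi$ is the double Schubert polynomial $\Sch_\pi$, with the convention that a blank tile contributes $x_i+y_j$.

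We put $x\oplus y=x+y+xy$ and $x\ominus y=(x-y)/(1+y)$. For weighted sets, sums are disjoint unions, products are Cartesian products, and $\cong$ is a weight-preserving bijection. A series with nonnegative coefficients stands for its multiset of monomials. We write $t_{a,b}$ for a transposition and $\gtrdot$ for a Bruhat cover. For $a<b$, we have $ut_{a,b}\gtrdot u$ if and only if $u(a)<u(b)$ and no position between $a$ and $b$ holds a value between $u(a)$ and $u(b)$.

\ssection{A Bijective Proof of Monk's Rule for Double Grothendieck Polynomials}

For $\pi\in S_\infty$ and $k\ge1$, let
\begin{align*}
L_k(\pi)&=\{\pi\,t_{a_1,k}\cdots t_{a_r,k}: r\ge0,\ a_1<\dots<a_r<k\},\\
R_k(\pi)&=\{\pi\,t_{k,b_1}\cdots t_{k,b_r}: r\ge0,\ b_1>\dots>b_r>k\},
\end{align*}
where each successive multiplication is required to be a Bruhat cover. Different sequences give different permutations.

\begin{thm}[Monk's rule, \cite{Len,LP}]\label{thm:monk}
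For all $\pi$ and $k$,
\[(1+x_k)(1+y_{\pi(k)})\sum_{u\in L_k(\pi)}\G_u=\sum_{v\in R_k(\pi)}\G_v.\]
\end{thm}

We identify the four terms of $(1+x_k)(1+y_{\pi(k)})$ with the subsets $A\subseteq\{\lx,\ly\}$. The \textbf{area} of a diagram is the sum of the row indices of all horizontal steps of its pipes. It is at most $N^3$, and it does not distinguish bumps from crosses. This section proves Theorem \ref{thm:monk} in the following form.

\begin{thm}\label{thm:monkbij}
For all $\pi$ and $k$ there is an explicit weight-preserving bijection
\[\Phi_{\pi,k}:(1+x_k)(1+y_{\pi(k)})\,\D(L_k(\pi))\longrightarrow\D(R_k(\pi)),\]
computable in time polynomial in the size of the grid. Either $\Phi_{\pi,k}(A,D)$ has larger area than $D$, or $A=\emptyset$ and $\Phi_{\pi,k}(A,D)=D$.
\end{thm}

Let $\sigma$ be a list of the numbers $1,\dots,N$ in some order. A reduced diagram is \textbf{$\sigma$-ordered} if, at every bump, the pipe making the r-turn precedes the other pipe in $\sigma$. Let $\Ord(\pi,\sigma)$ be the set of decorated $\sigma$-ordered diagrams with permutation $\pi$. Such orders are the linear extensions of contact graphs studied for subword complexes in \cite{BCCP,JS}, and Lemma \ref{lem:swap} below uses the flips of that theory.

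At a bump, the pipe that lies to the southeast makes the r-turn. So a reduced diagram is $(1,\dots,N)$-ordered exactly when the two pipes of each bump cross northeast of that bump. Hence turning all bumps into crosses gives
\begin{equation}\label{eq:id}
\Ord(\pi,(1,\dots,N))\cong\D(\pi).
\end{equation}

\begin{lemma}\label{lem:swap}
Let $i<j$ be adjacent in $\sigma$, with $i$ first, and let $\sigma'$ be $\sigma$ with these entries exchanged. Then
\[\Ord(\pi,\sigma')\cong\begin{cases}\Ord(\pi,\sigma)+\Ord(\pi t_{i,j},\sigma)&\text{if }\pi t_{i,j}\gtrdot\pi,\\ \Ord(\pi,\sigma)&\text{otherwise,}\end{cases}\]
by a bijection that only changes bumps into crosses and crosses into bumps.
\end{lemma}

\begin{proof}
List the tiles shared by pipes $i$ and $j$ from southwest to northeast. We will modify only these tiles. This exchanges some segments of the two pipes. Since $i$ and $j$ are adjacent in the order, the conditions at bumps with other pipes are unaffected.

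Suppose $\pi(i)>\pi(j)$. The pipes cross once, and pipe $i$ is the southeast one before the crossing and the northwest one after it. Thus $\sigma$ requires the crossing to be the last shared tile, and $\sigma'$ requires it to be the first. We move the crossing from the first shared tile to the last. The permutation and the number of crosses do not change, so the diagram stays reduced.

Suppose $\pi(i)<\pi(j)$. Now pipe $i$ stays northwest of pipe $j$. Thus $\sigma$ forbids shared tiles, and $\sigma'$ allows them. If there are none, we do nothing. Otherwise we turn the last one into a cross. The result has permutation $\pi t_{i,j}$ and has $\ell(\pi)+1$ crosses. Since $\ell(\pi t_{i,j})>\ell(\pi)$, it is reduced and $\pi t_{i,j}\gtrdot\pi$. It is $\sigma$-ordered by the previous paragraph. Conversely, if $\pi t_{i,j}\gtrdot\pi$, then uncrossing pipes $i$ and $j$ in an element of $\Ord(\pi t_{i,j},\sigma)$ leaves $\ell(\pi)$ crosses and inverts this map.
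\end{proof}

\begin{lemma}\label{lem:hook}
In a reduced diagram, consider the rows strictly between $i$ and $i'$ and the columns strictly between $j$ and $j'$, where $i<i'\le N+1$ and $j<j'\le N+1$. Suppose a pipe makes an r-turn at $(i,j)$, that column $j$ has crosses in all these rows, and that row $i$ has crosses in all these columns. Then every tile lying in one of these rows and one of these columns is a cross.
\end{lemma}

\begin{proof}
Induct from the northwest corner. The pipe on the west edge of such a tile crosses the given pipe in column $j$, and the pipe on its north edge crosses the given pipe in row $i$. By reducedness these two pipes are different. The only tile whose west and north edges belong to different pipes is the cross.
\end{proof}

Now choose $N>k$ with $\pi\in S_{N-1}$, and let $\sigma$ be any ordering of $[N]\setminus\{k\}$. The following algorithm moves $k$ from the front of the order to the back.

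\begin{algo}\label{alg:rot}
The input is $A\subseteq\{\lx,\ly\}$ and $D\in\Ord(\pi,(k,\sigma))$.
\begin{enumerate}[(1)]
\item Move each $\lx$ on a j-tile of pipe $k$ to the r-turn of pipe $k$ in the same row. Move each $\ly$ on such a tile to the r-turn of pipe $k$ in the same column. If $\lx\in A$, put $\lx$ on the last r-turn of pipe $k$. If $\ly\in A$, put $\ly$ on its first r-turn.
\item Erase pipe $k$, leaving all labels where they are. Call a blank tile without labels a \textbf{hole}.
\item Redraw pipe $k$ from column $\pi(k)$ to row $k$ through all the holes, going from each hole to the next first east and then north.
\end{enumerate}
\end{algo}

For example, take $\pi=1324$ and $k=1$. Let pipe $1$ turn at $(2,1)$, $(2,2)$, $(1,2)$, with the label $\lx$ on $(2,2)$, and let $A=\{\lx\}$. Step (1) labels $(2,1)$ and $(1,2)$. The holes are $(4,1)$, $(3,1)$, $(2,2)$, $(1,3)$, $(1,4)$. The new pipe has bumps at $(3,2)$ and $(2,3)$. Turning them into crosses gives a bumpless pipe dream of $3214=\pi t_{1,3}t_{1,2}$.

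\begin{prop}\label{prop:rot}
Algorithm \ref{alg:rot} gives $(1+x_k)(1+y_{\pi(k)})\,\Ord(\pi,(k,\sigma))\cong\Ord(\pi,(\sigma,k))$. It increases the area, unless $A=\emptyset$ and it changes nothing.
\end{prop}

\begin{proof}
The turns of pipe $k$ alternate, starting with an r-turn in column $\pi(k)$ and ending with an r-turn in row $k$. Each j-turn shares its row with the preceding r-turn and its column with the following one. All these j-turns are j-tiles, because $k$ comes first in the order. So step (1) is a weight-preserving bijection onto the set $\Ord'$ of $(k,\sigma)$-ordered diagrams that are decorated as usual, except that pipe $k$ has an arbitrary set of labels on each r-turn and none on its j-turns.

Let $C$ be the labelled tiling after step (2). Every hole lies on the erased pipe, so the holes form a chain from southwest to northeast. Every j-turn of that pipe is a hole, and every tile where it went straight is a hole or was a cross. Between consecutive holes it therefore went north and then east, with only crosses apart from a possible corner.

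Consider consecutive holes $(i',j)$ and $(i,j')$ with $i<i'$ and $j<j'$. By Lemma \ref{lem:hook}, the interior of the rectangle they span consists of crosses. Go down column $j'$ of $C$ from the hole $(i,j')$. Each tile strictly above row $i'$ has a pipe on its west edge and none on its north edge, so it is a ``$-$''-tile. In the same way, the tiles of row $i'$ strictly between columns $j$ and $j'$ are ``$|$''-tiles. The corner $(i',j')$ then has no pipe on its north or west edge, so it is blank or an r-tile. It is not a hole, since the two holes are consecutive. Thus pipe $k$ can be redrawn through this corner, with the same number of crosses as before.

Next we show that column $j=\pi(k)$ contains a hole. If not, the first turn $(i,j)$ of pipe $k$ had only crosses below it. If the next hole on the pipe is $(i,j')$, the argument above with $i'=N+1$ shows that all tiles below that hole are ``$-$''-tiles. Then no pipe starts in column $j'$, which is absurd. If there is no next hole, then $i=k$, and Lemma \ref{lem:hook} makes $(N,N)$ a cross. This is also absurd, since pipe $N$ turns there. By reflection in the main diagonal, row $k$ contains a hole too.

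So step (3) is well defined. It preserves the permutation and the number of crosses, and hence its output is reduced. All r-turns of the new pipe are at holes, so the output is $(\sigma,k)$-ordered. All holes are covered. A labelled tile of $C$ is either untouched or is a blank corner that becomes a j-tile. Therefore the output lies in $\Ord(\pi,(\sigma,k))$.

Conversely, erase pipe $k$ from an element of $\Ord(\pi,(\sigma,k))$. All its r-turns become holes, including its first and last turns. Between consecutive holes it went east and then north. The rectangle argument, rotated by a half turn, shows that it can be redrawn going north and then east, with the same number of crosses. Each new corner is a labelled blank tile or a j-tile of the erased tiling. We obtain an element of $\Ord'$. Both procedures keep $C$ fixed, and on either side $C$ determines pipe $k$. Hence they are mutually inverse.

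Finally, each redrawn corner increases the area. If there is no such corner, then every r-turn of pipe $k$ was a hole. In that case step (1) had no label to move or add, and nothing changes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monkbij}]
Let $\sigma$ be increasing. Sort $(k,\sigma)$ by moving $k$ past $1,2,\dots,k-1$ in turn. Lemma \ref{lem:swap} and \eqref{eq:id} give $\Ord(\pi,(k,\sigma))\cong\D(L_k(\pi))$. Sort $(\sigma,k)$ by moving $k$ past $N,N-1,\dots,k+1$. Since $R_k(\pi)\subseteq S_N$, this gives $\Ord(\pi,(\sigma,k))\cong\D(R_k(\pi))$. Both bijections just turn all bumps into crosses. We define $\Phi_{\pi,k}$ by composing them with Algorithm \ref{alg:rot}, and the assertions follow from Proposition \ref{prop:rot}. Enlarging the grid only adds holes along the two straight ends of pipe $k$, so $\Phi_{\pi,k}$ does not depend on $N$.
\end{proof}

\ssection{The Pieri Rules for Double Grothendieck Polynomials}

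Fix $\pi\in S_n$, with $n\ge k$. For a finite set $M$ of positions, let $\pi^\pm_M(i)=\pi(i)\pm1$ if $i\in M$, and $\pi^\pm_M(i)=\pi(i)$ otherwise.

\begin{defn}\label{def:PQ}
For $M\subseteq[k]$, let $P_k(M)$ be the set of $v\in S_\infty$ such that
\begin{itemize}
\item for each $a\le k$: $v(a)\ge\pi^+_M(a)$, and $v(a)<\pi^+_M(a')$ whenever $a<a'\le k$ and $\pi(a)<\pi(a')$;
\item for each $b>k$: $v(b)\le\pi(b)$, and $v(b)>\pi(b')$ whenever $k<b'<b$ and $\pi(b')<\pi(b)$.
\end{itemize}
For finite $M\subseteq\{k+1,k+2,\dots\}$, define $Q_k(M)$ in the same way, with $\pi$ in place of $\pi^+_M$ in the first item, and with $\pi^-_M$ in place of $\pi$ in the two bounds on $v(b)$.
\end{defn}

Thus each entry of $v$ is confined to an interval that does not depend on the other entries. We have $P_k(M)\subseteq S_{n+1}$. If $v\in Q_k(M)$ and $b>n$ is not in $M$, then $b<v(b'')\le\pi^-_M(b'')$ for all $b''>b$, which forces $v\in S_b$ and $M\subseteq[b]$. So only finitely many pairs $(M,v)$ occur for each value of $|M|$, and $Q_k(M)\subseteq S_{n+|M|+1}$.

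\begin{thm}[Pieri rules]\label{thm:pieri}
Let $z$ be an indeterminate. As formal power series in $s=1/z$, $\mathbf x$, and $\mathbf y$,
\begin{align}
\prod_{a\le k}\frac{x_a\oplus z}{z\ominus y_{\pi(a)}}\;\G_\pi&=\sum_{M}\ \prod_{a\in M}\frac1{z\ominus y_{\pi(a)}}\sum_{v\in P_k(M)}\G_v,\label{eq:col}\\
\prod_{a\le k}\frac{z\oplus y_{\pi(a)}}{z\ominus x_a}\;\G_\pi&=\sum_{M}\ \prod_{b\in M}\frac1{z\oplus y_{\pi(b)}}\sum_{v\in Q_k(M)}\G_v.\label{eq:row}
\end{align}
\end{thm}

\begin{rmk}
The product $\prod_{a\le k}(x_a\oplus z)$ is the double Grothendieck polynomial of a column of height $k$, with $z$ as its equivariant parameter. Shorter columns are obtained from it by isobaric divided differences in $z$. Formula \eqref{eq:col} is therefore a form of the classical case of the rule in \cite{NNS}, where the terms are indexed by chains. Formula \eqref{eq:row} is its counterpart for rows.
\end{rmk}

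Let $T_j$ be the set of nonempty alternating words $s,\ sy_j,\ sy_js,\dots$, each weighted by the product of its letters. Its generating series is $s(1+y_j)/(1-sy_j)=1/(z\ominus y_j)$. Let $\Theta_j=1+y_j+sy_j=s(z\oplus y_j)$. In an infinite product of the sets $\Theta_j$, all but finitely many factors contribute $1$. Put
\[T_M=\prod_{a\in M}T_{\pi(a)},\qquad E_k=\sum_M T_M\,\D(P_k(M)),\qquad H_k=\sum_M s^{|M|}\prod_{b>k,\,b\notin M}\Theta_{\pi(b)}\,\D(Q_k(M)).\]

\begin{thm}\label{thm:pieribij}
There are explicit weight-preserving bijections
\begin{enumerate}[(a)]
\item $\displaystyle\prod_{a\le k}\big((x_a\oplus z)T_{\pi(a)}\big)\cdot\D(\pi)\cong E_k$,
\item $\displaystyle\prod_{a\le k}\frac{1+x_a}{1-sx_a}\cdot\prod_{j\ge1}\Theta_j\cdot\D(\pi)\cong H_k$.
\end{enumerate}
Each applies the bijections $\Phi$ at most $O(N^3)$ times in an $N\times N$ grid. Here $N=n+2$ in (a), and $N=n+p+2$ in (b) for an input of degree $p$ in $s$.
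\end{thm}

Part (a) gives \eqref{eq:col}, and part (b) gives \eqref{eq:row} after division by $\prod_{b>k}\Theta_{\pi(b)}$. As in \cite{LS}, we proceed by induction on $k$ using Monk's rule. We begin with a standard case of the involution principle of Garsia and Milne \cite{GM}.

\begin{lemma}\label{lem:cancel}
Let $\Psi:X+B\to Y+B$ be a weight-preserving bijection, where $B$ has finitely many elements of each weight. Starting in $X$ and applying $\Psi$ until $Y$ is reached gives $X\cong Y$. No element of $B$ met on the way is fixed by $\Psi$.
\end{lemma}

\begin{proof}
By injectivity, an orbit starting in $X$ never repeats, so it eventually leaves $B$. The same holds for $\Psi^{-1}$, starting in $Y$.
\end{proof}

For $M\subseteq[k]$, let $U(M)$ be the set of permutations that satisfy the conditions of $P_k(M)$ at every position other than $k$. Let
\[B(M)=\{v\in U(M):v(k)<\pi^+_M(k)\},\qquad\text{so that}\qquad U(M)=P_k(M)\sqcup B(M).\]
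A value $j$ is a \textbf{cut} of $u$ if $\{i:u(i)<j\}=\{i:\pi(i)<j\}$. These sets have the same size, so it suffices to check either inclusion. Call $(u,M)$ a \textbf{root} if $u\in U(M)$ and $u(k)$ is a cut of $u$. Its \textbf{pivot} is $c(u)=\pi^{-1}(u(k))$.

\begin{lemma}\label{lem:roots}
The following hold.
\begin{enumerate}[(a)]
\item $B(M)=P_{k-1}(M\setminus\{k\})$ if $k\in M$, and $B(M)=\emptyset$ otherwise.
\item If $v\in U(M)$, $a\le k$, and $v^{-1}(\pi(a))\ge k$, then $v\in U(M\triangle\{a\})$. If $(u,M)$ is a root, then $c(u)\le k$ and $(u,M\triangle\{c(u)\})$ is a root.
\item $U(M)$ is the disjoint union of the sets $R_k(u)$ over the roots $(u,M)$.
\item $B(M)$ is the disjoint union of the sets $L_k(u)$ over the roots $(u,M)$ with $c(u)\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $v\in B(M)$, then each of the $\pi(k)$ positions $i$ with $\pi(i)\le\pi(k)$ has $v(i)<\pi_M^+(k)$. Hence $k\in M$, and $v$ maps these positions onto $[\pi(k)]$. So $v(k)\le\pi(k)$, and $v(b)>\pi(k)$ whenever $\pi(b)>\pi(k)$. These are the remaining conditions of $P_{k-1}(M\setminus\{k\})$. Conversely, let $k\in M$ and $v\in P_{k-1}(M\setminus\{k\})$. Every position with $\pi(i)>\pi(k)$ has $v(i)>\pi(k)$. By counting, all other positions have $v(i)\le\pi(k)<\pi_M^+(k)$, and so $v\in B(M)$.

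(b) Adding $a$ to $M$ or removing it only changes which positions less than $k$ may hold the value $\pi(a)$. This proves the first claim. If a root had pivot $c>k$, then $u(c)<u(k)=\pi(c)$, contradicting the cut. So $c\le k$, and the first claim applies.

(c) For $b\ge k$, let $U^b$ consist of the $v\in U(M)$ such that
\[k<b'\le b\ \text{ and }\ v(b')<v(k)\quad\Longrightarrow\quad\pi(b')<v(k).\]
Then $U^k=U(M)$. Since $v(a)\ge\pi(a)$ for $a<k$, the set $U^b$ for $b\ge n+1$ consists exactly of the roots. It suffices to show, for $b>k$, that
\begin{equation}\label{eq:peel}
U^{b-1}\setminus U^b=\{ut_{k,b}:u\in U^b,\ ut_{k,b}\gtrdot u\}.
\end{equation}

Let $v\in U^{b-1}\setminus U^b$, so that $v(b)<v(k)\le\pi(b)$, and put $u=vt_{k,b}$. Suppose $k<b'<b$ and $v(b')<v(k)$. Then $\pi(b')<v(k)\le\pi(b)$, so the condition at $b$ gives
\[v(b')\le\pi(b')<v(b)=u(k).\]
This shows that $v\gtrdot u$ and that $u$ satisfies the implication defining $U^b$. Also $u\in U(M)$, because $v(b)<u(b)\le\pi(b)$.

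Conversely, let $u\in U^b$ and $v=ut_{k,b}\gtrdot u$. Suppose $k<b'<b$ and $u(b')<u(b)$. The cover condition gives $u(b')<u(k)$, and hence
\[\pi(b')<u(k)=v(b)<v(k).\]
This applies whenever $\pi(b')<\pi(b)$, since then $u(b')\le\pi(b')<u(b)$. Therefore $v\in U(M)$, and the same inequality shows that $v\in U^{b-1}$. Finally, $v(b)<v(k)=u(b)\le\pi(b)$, so $v\notin U^b$.

(d) Write $\rho=\pi^+_M$, and note that $\rho(a)<\rho(a')$ implies $\pi(a)<\pi(a')$. For $1\le a\le k$, let $B_a$ consist of the $v\in U(M)$ such that
\[a\le a'\le k\ \text{ and }\ v(a')\ge v(k)\quad\Longrightarrow\quad\rho(a')>v(k).\]
Then $B_k=B(M)$. We claim, for $a<k$, that
\[B_{a+1}\setminus B_a=\{ut_{a,k}:u\in B_a,\ ut_{a,k}\gtrdot u\}.\]

Let $v\in B_{a+1}\setminus B_a$, so that $\rho(a)\le v(k)<v(a)$, and put $u=vt_{a,k}$. If $a<a'\le k$ and $v(a')\ge v(k)$, then $\rho(a')>v(k)\ge\rho(a)$. The condition at $a$ then gives $u(k)=v(a)<\rho(a')$. Since $\rho(a')\le v(a')$ for $a'<k$, we get $v\gtrdot u$. Together with $\rho(a)\le u(a)<v(a)$, we also get $u\in B_a$.

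Conversely, let $u\in B_a$ and $v=ut_{a,k}\gtrdot u$. If $a<a'\le k$ and $u(a')>u(a)$, the cover condition gives $u(a')\ge u(k)$. Hence $\rho(a')>u(k)=v(a)>v(k)$. This applies to $a'=k$, and to every $a'$ with $a<a'<k$ and $\pi(a')>\pi(a)$, since then $u(a')\ge\rho(a')>u(a)$. Therefore $v\in U(M)$ and $v\in B_{a+1}$. As $\rho(a)\le u(a)=v(k)<v(a)$, we have $v\notin B_a$. This proves the claim.

It remains to identify $B_1$. Let $u\in B_1$ and $j=u(k)$. Then $u(i)\ge j$ implies $\pi(i)\ge j$, by the definition of $B_1$ if $i\le k$, and because $u(i)\le\pi(i)$ if $i>k$. So $(u,M)$ is a root. Its pivot $c\le k$ has $\pi(c)=j$, so $u(c)\ge j$ by the cut. Hence $\rho(c)>j$, which means $c\in M$. Conversely, let $(u,M)$ be a root with pivot in $M$. Then $u(a')\ge j$ implies $\pi(a')\ge j$, and hence $\rho(a')>j$. So $u\in B_1$.
\end{proof}

The row case needs the mirror image of this lemma. For finite $M\subseteq\{k,k+1,\dots\}$, let $U'(M)$ be defined by the conditions of $Q_{k-1}(M)$ at all positions other than $k$. Call $(u,M)$ a \textbf{dual root} if $u\in U'(M)$ and $u(k)+1$ is a cut of $u$. Define $c(u)$ as before.

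\begin{lemma}\label{lem:dual}
We have $U'(M)=Q_{k-1}(M)\sqcup B'(M)$, where $B'(M)=Q_k(M\setminus\{k\})$ if $k\in M$, and $B'(M)=\emptyset$ otherwise. If $(u,M)$ is a dual root, then $c(u)\ge k$ and $(u,M\triangle\{c(u)\})$ is a dual root. Moreover, taking unions over the dual roots $(u,M)$,
\[U'(M)=\coprod_u L_k(u),\qquad B'(M)=\coprod_{u:\ c(u)\in M}R_k(u).\]
\end{lemma}

\begin{proof}
Since $S_N$ is a lower ideal in Bruhat order, Lemma \ref{lem:roots} remains true after all sets are intersected with $S_N$, for $N\ge n$. Apply $i\mapsto N+1-i$ to positions and values. This preserves Bruhat order. It takes $P_{N+1-k}$ to $Q_{k-1}$ and $P_{N-k}$ to $Q_k$, takes roots to dual roots, and exchanges $L$ with $R$. So the assertions hold in $S_N$ for all large $N$, and hence in $S_\infty$.
\end{proof}

We now describe one pass of the column insertion. Put
\[\mathcal B=T_{\pi(k)}E_{k-1}=\sum_{M\subseteq[k]}T_M\,\D(B(M)),\]
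where the equality is Lemma \ref{lem:roots}(a). An element of $\mathcal B$ consists of a set $M$, a word attached to each column $\pi(a)$ with $a\in M$, and some $D\in\D(v)$ with $v\in B(M)$.

\begin{algo}\label{alg:pass}
The input is an element of $\mathcal B$ and a subset of $\{x_k,z\}$.
\begin{enumerate}[(1)]
\item Set $u=v$. For $a=k-1,\dots,1$, replace $u$ by $ut_{a,k}$ if $\pi^+_M(a)\le u(k)<u(a)$.
\item Set $A=\{\lx\}$ if $x_k$ was given, and $A=\emptyset$ otherwise. If $z$ was given, delete the first letter of the word of column $u(k)$. If that word now begins with $y_{u(k)}$, delete this letter too and add $\ly$ to $A$. If the word has become empty, remove $c(u)$ from $M$.
\item Replace $D$ by $\Phi_{u,k}(A,D)$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem \ref{thm:pieribij}]
(a) By the proof of Lemma \ref{lem:roots}(d), step (1) finds the root $(u,M)$ with $c(u)\in M$ and $v\in L_k(u)$. Step (2) is the bijection $(1+z)T_j\cong(1+y_j)(1+T_j)$ for $j=u(k)$. Writing $c=c(u)$, the algorithm is therefore the composition
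\begin{align*}
(1+x_k)(1+z)\mathcal B&=\sum_{\text{roots},\ c\in M}(1+x_k)(1+z)\,T_M\,\D(L_k(u))\\
&\cong\sum_{\text{roots},\ c\in M}(1+T_{u(k)})\,T_{M\setminus\{c\}}\,(1+x_k)(1+y_{u(k)})\,\D(L_k(u))\\
&\cong\sum_{\text{roots}}T_M\,\D(R_k(u))\ =\ \sum_M T_M\,\D(U(M))\ =\ E_k+\mathcal B.
\end{align*}
The last line uses Theorem \ref{thm:monkbij} and Lemma \ref{lem:roots}(b), (c). The left side is $(x_k\oplus z)\mathcal B+\mathcal B$, so Lemma \ref{lem:cancel} gives
\[(x_k\oplus z)\,T_{\pi(k)}\,E_{k-1}\cong E_k.\]
Since $E_0=\D(\pi)$, part (a) follows by induction.

Every pass after the first in a cancellation has neither $x_k$ nor $z$, so it leaves the words unchanged. It does not fix its input, by Lemma \ref{lem:cancel}. It therefore increases the area, by Theorem \ref{thm:monkbij}. No pass decreases the area, and all the permutations lie in $S_{n+1}$. So there are at most $k+N^3$ passes in total.

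(b) For $M\subseteq\{k,k+1,\dots\}$, put $W_M=\prod_{b\ge k,\,b\notin M}\Theta_{\pi(b)}$. We use Lemma \ref{lem:dual}, pairing the dual roots that differ only in whether $c=c(u)$ belongs to $M$. Since $s+\Theta_j=(1+s)(1+y_j)$,
\begin{align*}
H_{k-1}+sH_k&=\sum_Ms^{|M|}W_M\,\D(U'(M))\\
&\cong\sum_{\text{dual roots},\ c\in M}s^{|M|-1}W_M\,(1+s)(1+y_{u(k)})\,\D(L_k(u)).
\end{align*}
Multiply by $1+x_k$ and apply $\Phi_{u,k}$. The sets $R_k(u)$ make up $B'(M)$, so we obtain
\[(1+x_k)(H_{k-1}+sH_k)\cong(1+s)H_k.\]
Cancelling $sH_k$ by Lemma \ref{lem:cancel} gives
\[(1+x_k)H_{k-1}+sx_kH_k\cong H_k.\]
To insert $(sx_k)^m$, apply this bijection once to the first summand and then $m$ times to the second. This gives $\frac{1+x_k}{1-sx_k}H_{k-1}\cong H_k$; the inverse stops because the degree in $s$ drops at each stage. As $H_0=\prod_j\Theta_j\cdot\D(\pi)$, part (b) follows.

Consider a pass from $sH_k$ to $sH_k$ that does not increase the area. It has $A=\emptyset$ and fixes $D$. It also selects the term $s$ of $(1+s)(1+y_{u(k)})$, so $c$ was already in $M$. The pass thus fixes its input, which Lemma \ref{lem:cancel} excludes. There are at most $k+p$ cancellations, and all the permutations lie in $S_{n+p+1}$. So there are at most $2(k+p)+N^3$ passes.
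\end{proof}

\ssection{The Pieri Rules for Single Grothendieck Polynomials}

In this section we allow only the label $\lx$, and write $\D^\circ$ for the resulting subsets of $\D$. By \cite{Buc}, the polynomials $\G_{(1^p)}(x_1,\dots,x_k)$ and $\G_{(p)}(x_1,\dots,x_k)$ enumerate set-valued tableaux with entries in $[k]$. For a column, such a tableau is a sequence of nonempty sets $I_1,\dots,I_p$ with $\max I_r<\min I_{r+1}$. For a row, the inequality is weak. The weight is $\prod_r\prod_{i\in I_r}x_i$.

For $v\ne\pi$, consider the positions $i$ with $v(i)\ne\pi(i)$. Let $a(v)$ be the one with the smallest $\pi(i)$, and $b(v)$ the one with the largest. Put $C_k^0=F_k^0=\D^\circ(\pi)$, and for $p\ge1$ put
\[C_k^p=\sum_{|M|=p}\D^\circ\{v\in P_k(M):a(v)\in M\},\qquad F_k^p=\sum_{|M|=p}\D^\circ\{v\in Q_k(M):b(v)\in M\}.\]

\begin{thm}\label{thm:single}
There are explicit weight-preserving bijections
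\[\G_{(1^p)}(x_1,\dots,x_k)\,\D^\circ(\pi)\cong C_k^p,\qquad \G_{(p)}(x_1,\dots,x_k)\,\D^\circ(\pi)\cong F_k^p,\]
computable in time polynomial in $n$ and $p$.
\end{thm}

\begin{proof}
Let $v\in U(M)$ with $v\ne\pi$, and let $a=a(v)$. Then $v(a)>\pi(a)$, so $a\le k$. The position $i=v^{-1}(\pi(a))$ has $v(i)<\pi(i)$, so $i\ge k$. By Lemma \ref{lem:roots}(b), we may add $a$ to $M$ or remove it. This also preserves membership in $P_k(M)$, because $v(a)>\pi(a)$. Hence, for $p\ge0$,
\begin{equation}\label{eq:toggle}
\sum_{|M|=p}\D^\circ(P_k(M))\cong C_k^p+C_k^{p+1}.
\end{equation}

By \eqref{eq:peel}, the root $u$ with $v\in R_k(u)$ is found from $v$ without reference to $M$. Write $c_v$ for its pivot. The value $\pi(c_v)=u(k)$ occupies a position at least $k$ in $v$, so $c_v$ may also be added to $M$ or removed. Set $a(\pi)=k=c_\pi$. For $p\ge1$ we now have
\begin{align*}
(1+x_k)(C_{k-1}^{p-1}+C_{k-1}^p)&\cong(1+x_k)\sum_{|M|=p}\D^\circ(B(M))\\
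&\cong\sum_{|M|=p}\D^\circ\{v\in U(M):c_v\in M\}\\
&\cong\sum_{|M|=p}\D^\circ\{v\in U(M):a(v)\in M\}\ =\ C_k^p+C_{k-1}^{p-1}.
\end{align*}
The first step is \eqref{eq:toggle} for $k-1$. The second is $\Phi$, together with Lemma \ref{lem:roots}(c), (d). The third applies the transposition of $c_v$ and $a(v)$ to $M$. The equality is Lemma \ref{lem:roots}(a). Cancelling $C_{k-1}^{p-1}$ gives
\[C_k^p\cong(1+x_k)C_{k-1}^p+x_kC_{k-1}^{p-1}.\]
Column tableaux satisfy the same recursion, the second term being the case $I_p=\{k\}$. They also have the same initial values at $p=0$ and at $k=0$. The first bijection follows by induction.

For rows, reflect the permutation statements above as in Lemma \ref{lem:dual}. This replaces $a(v)$ by $b(v)$ and gives
\begin{align*}
(1+x_k)(F_{k-1}^p+F_k^{p-1})&\cong(1+x_k)\sum_{\substack{\text{dual roots}\\ |M|=p,\ c(u)\in M}}\D^\circ(L_k(u))\\
&\cong\sum_{|M|=p}\D^\circ(B'(M))\ \cong\ F_k^{p-1}+F_k^p.
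\end{align*}
Cancelling yields $F_k^p\cong(1+x_k)F_{k-1}^p+x_kF_k^{p-1}$, which is the recursion for row tableaux.

In either case, consider a pass from the cancelled set to itself that does not increase the area. It fixes $D$, and both of the transposed positions lie in $M$. So it fixes its input, which Lemma \ref{lem:cancel} excludes. The area therefore bounds the number of passes as before.
\end{proof}

For example, take $\pi=215436$, $k=3$, and $v=426315$. Then $v\in P_3(M)$ for every $M\subseteq[3]$, and $a(v)=2$. So $\G_v$ has coefficient $2$ in $\G_{(1^2)}(x_1,x_2,x_3)\,\G_\pi$, in agreement with the computation by marked chains in \cite{LS}.

\ssection{Schubert Polynomials and the Chevalley Formula}

We close with some specializations. Cancelling $\D(\pi)$ in Theorem \ref{thm:monkbij} by Lemma \ref{lem:cancel} gives
\[(x_k\oplus y_{\pi(k)})\D(\pi)+(1+x_k)(1+y_{\pi(k)})\D(L_k(\pi)\setminus\{\pi\})\cong\D(R_k(\pi)\setminus\{\pi\}).\]
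In degree $\ell(\pi)+1$ this is Huang's bijection \cite{Hua}, up to the sign of $\mathbf y$. Indeed, in this degree exactly one r-turn of pipe $k$ fails to be a hole in each pass. Step (3) of Algorithm \ref{alg:rot} is then Huang's droop to the nearest available tile. Step (1) is the rule that sends $\lx$ along a row and $\ly$ along a column, and Lemma \ref{lem:swap} performs the exchange of a bump with a cross.

Taking the part of Theorem \ref{thm:pieribij}(a) of degree zero in $s$ gives a bijective proof of the equivariant $K$-theoretic Chevalley formula, in the form
\[\prod_{a\le k}(1+x_a)(1+y_{\pi(a)})\;\G_\pi=\sum_{v\in P_k(\emptyset)}\G_v.\]
If we instead give $x_i$, $y_j$, and $z$ degree one and take the lowest degree part, we obtain a bijection for the double Schubert Pieri rule
\[\prod_{a\le k}\frac{1+sx_a}{1-sy_{\pi(a)}}\;\Sch_\pi=\sum_M\ \prod_{a\in M}\frac{s}{1-sy_{\pi(a)}}\sum_{\substack{v\in P_k(M)\\ \ell(v)=\ell(\pi)+|M|}}\Sch_v.\]
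The coefficient of $s$ is Monk's rule, and setting $\mathbf y=0$ gives the column rule of \cite{Sot}. We have not treated shapes other than rows and columns, or the quantum rules of \cite{NNS,Sam}.

\end{document}
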